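# Generic Identifiability of a Dynamic Network with Partial Excitation and Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper investigates generic identifiability of a linear dynamic network whose topology is known, whose link weights are unknown, and in which only some nodes are excited and only some are measured. Legat and Hendrickx conjectured that generic local identifiability is equivalent to a decoupled version of it. It is proven that the conjecture holds when at most one node is unmeasured, in which case both notions coincide with generic global identifiability. It fails for an acyclic network with eight nodes, two of which are unmeasured.

The complexity of verification is then determined. The vertex-disjoint path criterion for fully measured networks is extended to networks in which no unmeasured node has two out-neighbors. In contrast, one unmeasured node of unrestricted degree already makes verification polynomial-time equivalent to symbolic determinant identity testing. This equivalence holds for local identifiability of arbitrary networks, and it persists among networks that pass the decoupled test. Any efficient graphical criterion, or any efficient repair of the conjecture, would therefore prove circuit lower bounds that are currently unknown.

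## I. Introduction

Recovering the links of a network from input-output data is a basic task in system identification [2], [3]. Before any data are collected, one needs to know whether the available excitations and measurements determine the links at all. As with structural controllability, the question is usually asked for almost all link values, so that the answer depends only on the topology and on the positions of actuators and sensors.

When every node is excited, Hendrickx, Gevers and Bazanella [4] characterized generic identifiability by vertex-disjoint paths. A dual criterion applies when every node is measured [4], [5]. Much less is known when excitation and measurement are both partial. Conditions are available for trees, cycles and certain acyclic configurations [6], [7], and a general necessary condition is given in [8].

For arbitrary topologies, Legat and Hendrickx introduced generic *local* identifiability and gave a randomized rank test for it [9]. To approach a graphical criterion, they introduced *decoupled* identifiability, in which the two occurrences of the network in this rank test receive independent weights [10]. They proved that the decoupled property is necessary, found no counterexample to its sufficiency in systematic trials, and conjectured that the two notions are equivalent. They also obtained a necessary and a sufficient path condition, with a gap between them. For separable networks they gave an exact characterization by signed collections of paths [11], which is not known to be checkable in polynomial time. Recently, Hansson [12] showed that generic local identifiability does not imply generic global identifiability. To our knowledge, the decoupling conjecture and the complexity of deterministic verification have both remained open.

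A related rank test appears in the work of Zhang and Zhou [1] on structural controllability. They collect all unknown parameters in one block of a linear fractional transformation (LFT), split the resulting rank test into local subspace computations, and use rescaling to expose independent parameters. They show that the test is combinatorial when each parameter enters with rank one, whereas repeated parameters lead to symbolic determinant identity testing (SDIT). Identifiability is not considered in [1].

In this paper, that connection with SDIT is extended to the derivative of the input-output map. The rank test splits into one subspace condition per node, and these conditions are coupled only through the unmeasured nodes. Each link weight occurs once in the model, but the coupled conditions can read it many times. Controlling these repetitions gives the following results.

| Unmeasured nodes | Global, local and decoupled notions | Verification of local identifiability |
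|---|---|---|
| None [4] | Equivalent | Disjoint paths |
| Each has at most one out-neighbor | Equivalent (Theorem 1) | Disjoint paths (Theorem 1) |
| One | Equivalent (Theorem 2) | Equivalent to SDIT (Theorem 4) |
| Two or more | All different (Theorem 3) | Equivalent to SDIT, even if the decoupled test is passed (Theorem 4) |

Section II states the problems and collects the tools. Section III derives the node based condition, and Section IV applies it to two classes of networks. Section V disproves the conjecture, and Section VI determines the complexity. Examples and conclusions occupy Sections VII and VIII. Some technical proofs are placed in the Appendix.

*Notations.* The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and $[n]=\{1,\dots,n\}$. The $i$-th unit column vector is $e_i$. The lower LFT is $F_l(\Theta,P)=\Theta_{11}+\Theta_{12}P(I-\Theta_{22}P)^{-1}\Theta_{21}$. An edge from $j$ to $i$ is written $(j,i)$, with tail $j$ and head $i$. The set of in-neighbors of $i$ is $N_i$. The length of a path is its number of edges, and a single node is a path of length zero. "Almost all" means all outside a set of Lebesgue measure zero.

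## II. Problem Statement and Preliminaries

### A. A Model for Dynamic Networks and Problem Statement

A network $\Sigma$ consists of a digraph $([n],E)$ without self-loops, a set $\mathcal B$ of excited nodes and a set $\mathcal C$ of measured nodes. The set of unmeasured nodes is $\mathcal H=[n]\setminus\mathcal C$. The signals satisfy
$$
x=Gx+Br,\qquad y=Cx, \tag{1}
$$
where $B$ and $C$ consist of the columns $\mathcal B$ and the rows $\mathcal C$ of $I_n$, respectively.

A matrix $G\in\mathbb F^{n\times n}$ is *supported on* $E$ if $G_{ij}=0$ whenever $(j,i)\notin E$. Its remaining entries are the *weights*. It is *admissible* if, in addition, $I-G$ is invertible. We then write $T(G)=(I-G)^{-1}$, and the data determine $CT(G)B$. For admissible $G$ and $G'$, define
$$
\mathcal K(G,G')=\{\Delta\text{ supported on }E:\ CT(G)\,\Delta\,T(G')B=0\}. \tag{2}
$$

**Definition 1** ([4], [9], [10]). The network $\Sigma$ is

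1. *generically globally identifiable* if, for almost all $G$, the only admissible $\tilde G$ with $CT(\tilde G)B=CT(G)B$ is $\tilde G=G$;
2. *generically locally identifiable* if the same holds with $\tilde G$ restricted to some neighborhood of $G$;
3. *generically decoupled identifiable* if $\mathcal K(G,G')=\{0\}$ for almost all pairs $(G,G')$.

The word "generically" is omitted from now on.

**Problem 1.** Is every decoupled identifiable network locally identifiable?

**Problem 2.** How hard is it to verify local identifiability deterministically from $(E,\mathcal B,\mathcal C)$?

**Remark 1.** As in [9], [10], each link transfer function is represented by its value at one frequency. Those papers also allow some links to be known. The networks of Sections V and VI have no known links, so our counterexample and hardness results apply to that setting however known links are treated in the decoupling.

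**Remark 2.** Reversing all edges and exchanging $\mathcal B$ and $\mathcal C$ transposes the input-output map and preserves all three notions. Every result on unmeasured nodes thus has a dual for unexcited nodes.

### B. An Equivalent LFT Representation of the Network

Let $P$ be the diagonal matrix of weights. Let $L$ have one column $e_i$, and $R$ one row $e_j^\intercal$, for each edge $(j,i)$. Then $G=LPR$, and
$$
CT(G)B=F_l\left(\begin{bmatrix}CB&CL\\ RB&RL\end{bmatrix},P\right).
$$
This is the diagonal parametrization used in [1]. The difference of two such LFTs is
$$
CT(\tilde G)B-CT(G)B=CT(\tilde G)\,(\tilde G-G)\,T(G)B. \tag{3}
$$
Hence $\tilde G$ and $G$ give the same data exactly when $\tilde G-G\in\mathcal K(\tilde G,G)$. Moreover, $\mathcal K(G,G)$ is the kernel of the differential of the input-output map at $G$.

### C. Some Preliminaries

Three published results are needed.

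**Lemma 1** ([13], [4]). For $J\subseteq[n]$, the generic rank of the rows $J$ of $T(G)B$ equals the maximum number of vertex-disjoint paths from $\mathcal B$ to $J$.

An instance of SDIT, also called Edmonds' problem [14], is a square matrix whose entries are affine forms in $z_1,\dots,z_K$ with integer coefficients. The question is whether its determinant is a nonzero polynomial. SDIT has a randomized polynomial-time algorithm [15], and no deterministic one is known.

An *algebraic branching program* (ABP) is a digraph on $[m]$, $m\ge2$, without parallel arcs. Every arc $(p,q)$ has $p<q$ and carries a label in $\{1,-1,z_1,\dots,z_K\}$. Let $f_q(z)$ be the sum, over all paths from $1$ to $q$, of the product of the labels. The program computes $f=f_m$.

**Lemma 2** ([16]). An ABP computing the determinant of an SDIT instance can be constructed in polynomial time.

The program in [16] has matrix entries and signs as labels. To obtain the form above, replace each entry by a series-parallel program built from the binary expansions of its coefficients, and subdivide parallel arcs.

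**Lemma 3** ([17]). If the SDIT instances with zero determinant can be recognized in nondeterministic polynomial time, then $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.

Neither lower bound in Lemma 3 has been proven.

## III. Genericity and a Node Based Rank Condition

The following facts are due to [9], [10]. A short proof is included for completeness.

**Proposition 1.** The equality $\mathcal K(G,G')=\{0\}$ holds for almost all admissible pairs or for none. Likewise, $\mathcal K(G,G)=\{0\}$ holds for almost all admissible $G$ or for none, and the first case occurs exactly when $\Sigma$ is locally identifiable. Global identifiability implies local identifiability, which implies decoupled identifiability.

*Proof:* The space (2) is the kernel of a matrix whose minors are rational functions of the weights. This gives the two alternatives.

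The differential of the input-output map has its maximal rank $\varrho$ outside a proper algebraic set. At such points, the constant rank theorem shows that the fiber through $G$ is locally a manifold of dimension $|E|-\varrho$. Local identifiability is therefore equivalent to $\varrho=|E|$. The two implications follow. $\blacksquare$

Let $b_j=b_j(G')\in\mathbb F^{\mathcal B}$ be the $j$-th row of $T(G')B$. Let $\varepsilon_j$ be the unit row vector of $j\in\mathcal B$, and put $\varepsilon_j=0$ for $j\notin\mathcal B$. Then
$$
b_i=\varepsilon_i+\sum_{j\in N_i}G'_{ij}b_j .
$$
Define $\mathcal U_i=\operatorname{span}\{b_j:j\in N_i\}$, and consider the following condition on $G'$.

**(C1)** For every node $i$, the vectors $b_j$, $j\in N_i$, are linearly independent.

Let $\mathcal W(G,G')$ be the space of tuples $w=(w_i)_{i\in[n]}$ of row vectors in $\mathbb F^{\mathcal B}$ such that $w_i=0$ for $i\in\mathcal C$ and
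$$
w_i-\sum_{v\in N_i\cap\mathcal H}G_{iv}w_v\in\mathcal U_i\qquad\text{for all } i. \tag{4}
$$

**Proposition 2.** A matrix $\Delta$ supported on $E$ belongs to $\mathcal K(G,G')$ if and only if there is a tuple $w$, vanishing on $\mathcal C$, with
$$
\sum_{j\in N_i}\Delta_{ij}b_j=w_i-\sum_{v\in N_i\cap\mathcal H}G_{iv}w_v\qquad\text{for all } i. \tag{5}
$$
Consequently, $\mathcal K(G,G')=\{0\}$ if and only if (C1) holds and $\mathcal W(G,G')=\{0\}$.

*Proof:* Regard $w$ as a matrix with rows $w_i$. The equation $\Delta T(G')B=(I-G)w$ has the unique solution $w=T(G)\Delta T(G')B$. Membership of $\Delta$ in $\mathcal K(G,G')$ means that this solution vanishes on $\mathcal C$, and the rows of the equation are then (5).

Thus $\Delta\mapsto w$ maps $\mathcal K(G,G')$ linearly onto $\mathcal W(G,G')$. By (5), it is injective exactly when (C1) holds. $\blacksquare$

**Remark 3.** By Lemma 1, the generic form of (C1) is the path criterion for fully measured networks. All effects of the missing measurements are contained in (4). The matrix $G$ enters (4) only through the edges leaving $\mathcal H$, while $G'$ enters only through the subspaces $\mathcal U_i$.

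## IV. Necessary and Sufficient Conditions for Two Classes of Networks

### A. Unmeasured Nodes with at Most One Out-Neighbor

Suppose that each unmeasured node has at most one out-neighbor. Starting at a node $i$, follow the unique outgoing edges until a measured node is met, and call that node $\pi(i)$ if it exists. In particular, $\pi(i)=i$ for $i\in\mathcal C$. For $c\in\mathcal C$, put $E_c=\{(j,i)\in E:\pi(i)=c\}$.

**Theorem 1.** For such a network, each of the three notions of identifiability holds if and only if both of the following conditions hold.

(i) The node $\pi(i)$ exists whenever $N_i\ne\emptyset$.

(ii) For each $c\in\mathcal C$, the edges in $E_c$ have distinct tails, and there are $|E_c|$ vertex-disjoint paths from $\mathcal B$ to these tails.

*Proof:* If (i) fails at $i$, no measured node is reachable from $i$. Then $CT(G)e_i=0$, and $e_ie_j^\intercal\in\mathcal K(G,G')$ for $j\in N_i$. We may therefore assume (i).

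Let $g_i(G)$ be the product of the weights on the path from $i$ to $\pi(i)$. The identity $T=I+TG$ gives $CT(G)e_i=g_i(G)\,CT(G)e_{\pi(i)}$. Hence
$$
CT(G)\Delta T(G')B=\sum_{c\in\mathcal C}CT(G)e_c\sum_{(j,i)\in E_c}g_i(G)\,\Delta_{ij}\,b_j(G'). \tag{6}
$$
If (ii) fails at $c$, Lemma 1 shows that the family $(b_j)_{(j,i)\in E_c}$ is dependent for every $G'$. By (6), $\mathcal K(G,G')\ne\{0\}$ whenever $G$ has nonzero weights. So (i) and (ii) are necessary for decoupled identifiability.

Conversely, assume (ii). Almost every $G$ has nonzero weights and makes all these families independent. Let $\tilde G$ give the same data as such a $G$, and put $\Delta=\tilde G-G$.

By (i), the subgraph induced by $\mathcal H$ is acyclic. Jacobi's identity for complementary minors then gives $\det(CT(\tilde G)C^\intercal)=1/\det(I-\tilde G)$. The columns $CT(\tilde G)e_c$ are therefore independent. Equations (3) and (6) now yield $g_i(\tilde G)\Delta_{ij}=0$ for every edge $(j,i)$.

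We use induction on the distance from $i$ to $\pi(i)$. At distance zero, $g_i=1$. At a positive distance, $\tilde G$ agrees with $G$ along the path by the induction hypothesis, so $g_i(\tilde G)\ne0$. Thus $\Delta=0$, and $\Sigma$ is globally identifiable. Proposition 1 completes the proof. $\blacksquare$

Condition (ii) is verified by one maximum flow computation per measured node. For $\mathcal H=\emptyset$, Theorem 1 is the criterion of [4] in its dual form.

### B. One Unmeasured Node

Let $\mathcal H=\{v\}$, and let $\mathcal D$ consist of $v$ and its out-neighbors. Consider a second condition on $G'$.

**(C2)** $\bigcap_{i\in\mathcal D}\mathcal U_i=\{0\}$.

**Theorem 2.** For a network with one unmeasured node, each of the three notions of identifiability holds if and only if (C1) and (C2) hold for almost all $G'$.

*Proof:* Suppose that $G_{iv}\ne0$ for all out-neighbors $i$ of $v$. These scalars can be divided out of (4), which becomes $w_v\in\bigcap_{i\in\mathcal D}\mathcal U_i$. By Proposition 2, $\mathcal K(G,G')=\{0\}$ is then equivalent to (C1) and (C2). These conditions involve only $G'$, which proves the statement for the local and decoupled notions.

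Now let $G$ have nonzero weights and satisfy (C1) and (C2). Let $\tilde G$ give the same data, so that $\Delta=\tilde G-G\in\mathcal K(\tilde G,G)$.

Suppose that $\tilde G_{iv}=0$ for an out-neighbor $i$. Then (5), applied to $(\tilde G,G)$, reads $\sum_{j\in N_i}\Delta_{ij}b_j(G)=0$. Since $\Delta_{iv}=-G_{iv}\ne0$, this contradicts (C1). The first paragraph therefore applies to $(\tilde G,G)$ and gives $\Delta=0$. Hence $\Sigma$ is globally identifiable, and the converse follows from Proposition 1. $\blacksquare$

**Remark 4.** For spans of subsets of fully generic vectors, the dimension of an intersection as in (C2) can be computed in deterministic polynomial time [18]. The vectors $b_j$ inherit the sparsity of the network. Section VI shows that this makes (C2) as hard as SDIT.

## V. Failure of Decoupling with Two Unmeasured Nodes

With two unmeasured nodes, the ratios $G_{iv_1}/G_{iv_2}$ can no longer be divided out of (4). The same ratios can also occur in the subspaces $\mathcal U_i$. The following network makes these two occurrences cancel.

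Let $\Sigma_8$ have nodes $s_k,v_k,c_k,t_k$ for $k=1,2$. Take $\mathcal B=\{s_1,s_2,v_1,v_2\}$ and $\mathcal H=\{v_1,v_2\}$. With the signals grouped in pairs, its equations are
$$
x_s=r_s,\qquad x_v=Xx_s+r_v,\qquad x_c=Mx_v+Dx_s,\qquad x_t=Yx_c+Qx_v. \tag{7}
$$
Here $X$, $M=(m_{kl})$ and $Y$ are full $2\times2$ matrices, while $D=\operatorname{diag}(d_1,d_2)$ and $Q$ are diagonal. The network is acyclic and has sixteen edges.

Let $\Sigma_{10}$ be obtained by adding two measured, unexcited nodes $t_3$ and $t_4$, with $N_{t_3}=\{c_1,s_2\}$ and $N_{t_4}=\{v_1,v_2,t_3\}$.

**Theorem 3.**

(i) The network $\Sigma_8$ is decoupled identifiable but not locally identifiable.

(ii) The network $\Sigma_{10}$ is locally identifiable but not globally identifiable.

Part (i) answers Problem 1 in the negative. The separation of the local and global notions was first shown in [12]. Part (ii) is included to show that Theorem 2 is sharp in this direction too.

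The proof uses two lemmas, which are proven in the Appendix. In both, all weights are nonzero and $\det M\ne0$. Primes denote the blocks of $G'$.

**Lemma 4.** In $\Sigma_8$, the admissible matrices with the same data as $G$ are exactly those given, for some $\gamma\ne0$, by
$$
\begin{gathered}
\tilde M=M,\qquad \tilde D=\gamma D,\qquad \tilde Q=\gamma^{-1}Q,\\
\tilde X=X+(1-\gamma)M^{-1}D,\qquad \tilde Y=Y+(1-\gamma^{-1})QM^{-1}.
\end{gathered} \tag{8}
$$

**Lemma 5.** In $\Sigma_8$, condition (C1) holds. Write $w_{v_l}=W_{l1}\varepsilon_{s_1}+W_{l2}\varepsilon_{s_2}$, as (4) requires at $v_l$. The remaining conditions in (4) say that $MW$ and $WD'^{-1}M'$ are diagonal. They force $W=0$ if
$$
m_{11}m_{22}\,m'_{12}m'_{21}\ne m_{12}m_{21}\,m'_{11}m'_{22}. \tag{9}
$$
If $G'=G$, their solutions are the multiples of $M^{-1}D$.

*Proof of Theorem 3:* The family (8) passes through $G$ at $\gamma=1$, so $\Sigma_8$ is not locally identifiable. Inequality (9) holds for almost all pairs $(G,G')$. Lemma 5 and Proposition 2 therefore show that $\Sigma_8$ is decoupled identifiable.

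For (ii), let $\tilde G$ give the same data as a generic $G$. On the first eight nodes it has the form (8). The rows $b_j$ of measured nodes are the same for $G$ and $\tilde G$. Thus $b_{t_3}=\alpha b_{c_1}+\beta\varepsilon_{s_2}$ determines the weights $\alpha,\beta$ into $t_3$.

Write the weights from $(v_1,v_2)$ to $t_4$ as $(\mu_1,\mu_2)M$, and let $\eta$ be the weight from $t_3$ to $t_4$. By (7),
$$
b_{t_4}=(\mu_1+\eta\alpha)\,b_{c_1}+\mu_2\,b_{c_2}-\mu_1d_1\,\varepsilon_{s_1}+(\eta\beta-\mu_2d_2)\,\varepsilon_{s_2}.
$$
The four vectors on the right form a basis. Equality of this row for $G$ and $\tilde G$ is therefore equivalent to
$$
\tilde\mu_1=\mu_1/\gamma,\qquad \tilde\mu_2=\mu_2,\qquad (\tilde\eta-\eta)\alpha=\mu_1(1-\gamma^{-1}),\qquad (\tilde\eta-\eta)\beta=\mu_2d_2(\gamma-1).
$$
These equations are solvable, and then uniquely so, exactly when $\gamma=1$ or $\gamma=\beta\mu_1/(\alpha\mu_2d_2)$. The generic fiber thus has exactly two points. $\blacksquare$

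**Remark 5.** By Theorems 1 and 2, no counterexample to the conjecture has fewer than two unmeasured nodes. The longest path of $\Sigma_8$ has length three, which is also minimal.

Indeed, in (2) the factor $T(G)$ contributes only weights of edges whose tail has an incoming edge. The factor $T(G')$ contributes only weights of edges whose head has an outgoing edge. If there is no walk of length three, these two edge sets are disjoint. Every $\mathcal K(G,G')$ then equals $\mathcal K(G'',G'')$ for some $G''$, and the conjecture holds.

## VI. Complexity of Identifiability Verification

The following theorem answers Problem 2.

**Theorem 4.** Each of the following problems is equivalent to SDIT under polynomial-time many-one reductions.

(i) Deciding local identifiability of an arbitrary network. The same holds for decoupled identifiability.

(ii) Deciding any one of the three notions for an acyclic network with one unmeasured node and no path longer than two.

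(iii) Deciding local identifiability of an acyclic network in which each unmeasured node has at most two out-neighbors.

(iv) Deciding local identifiability of an acyclic network with two unmeasured nodes, given that it is decoupled identifiable.

### A. Reduction to SDIT

**Proposition 3.** Local identifiability and decoupled identifiability both reduce to SDIT in polynomial time.

*Proof:* Introduce the internal variables $\Phi=\Delta T(G')$ and $\Psi=T(G)\Phi B$ of the two LFTs. The map $(\Phi,\Psi)\mapsto\Phi(I-G')$ is a linear bijection from the solutions of
$$
[\Phi(I-G')]_{ij}=0\ \text{ for }(j,i)\notin E,\qquad (I-G)\Psi=\Phi B,\qquad C\Psi=0
$$
onto $\mathcal K(G,G')$. The coefficient matrix $\mathcal N$ of this system has polynomial size. Its entries are affine in the weights, with integer coefficients.

A nonzero real polynomial is nonzero at some real admissible point. Hence $\mathcal N$ has full generic column rank exactly when
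$$
\det\begin{bmatrix}I&\mathcal N\\ \mathcal N^\intercal&0\end{bmatrix}=\pm\det(\mathcal N^\intercal\mathcal N)
$$
is a nonzero polynomial. By Proposition 1, this decides decoupled identifiability. With $G'=G$, it decides local identifiability. $\blacksquare$

### B. Hardness with One Unmeasured Node

Fix an ABP $\Pi$ computing $f$. We first rewrite it as a linear system, and then realize each equation by one node.

Let $\mathcal R_1=[m]$, let $\mathcal R_2$ be the set of arcs whose label is not $-1$, and let $\mathcal R$ be their disjoint union. For $a\in\mathcal R_2$, put $\kappa(a)=k$ if the label is $z_k$, and $\kappa(a)=0$ if it is $1$.

A triple $\lambda=(S_1,S_2,k)$, with $S_\nu\subseteq\mathcal R_\nu$ and $0\le k\le K$, stands for the equation
$$
\sum_{a\in S_2}\omega_a=\theta_k\sum_{p\in S_1}\omega_p \tag{10}
$$
in the unknowns $(\omega_r)_{r\in\mathcal R}$. The list $\mathcal L$ consists of the following triples.

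- For each $a=(p,q)\in\mathcal R_2$, the triple $(\{p\},\{a\},\kappa(a))$.
- For each $q\ge2$, the triple $(S_1,S_2,0)$ in which $S_1$ consists of $q$ and the tails of the arcs labelled $-1$ entering $q$, and $S_2$ consists of the other arcs entering $q$.
- The triple $(\{m\},\emptyset,0)$.

**Lemma 6.** Let $\theta_0\ne0$ and $z_k=\theta_k/\theta_0$. A solution of $\mathcal L$ is determined by $\omega_1$. A solution with a given value of $\omega_1$ exists if and only if $f(z)\,\omega_1=0$.

The network $\Sigma(\Pi)$ has the following nodes.

| Node | In-neighbors |
|---|---|
| Each $r\in\mathcal R$, and two nodes $h_1,h_2$ | None |
| $v$ | $\mathcal R$ |
| $\rho_r$, for $r\in\mathcal R_\nu$ and $\nu=1,2$ | $\{r,h_\nu\}$ |
| $\zeta_k$, for $0\le k\le K$ | $\{h_1,h_2\}$ |
| $\tau_\lambda$, for $\lambda=(S_1,S_2,k)\in\mathcal L$ | $\{v,\zeta_k\}\cup\{\rho_r:r\in S_1\cup S_2\}\cup(\mathcal R\setminus(S_1\cup S_2))$ |

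The excited nodes are $\mathcal R\cup\{h_1,h_2,v\}$, and only $v$ is unmeasured. The network is acyclic, has no path longer than two, and is constructed in polynomial time.

If $G'$ has nonzero weights, we can write
$$
b_{\rho_r}=\alpha_r\varepsilon_r+\beta_r\varepsilon_{h_\nu}\quad(r\in\mathcal R_\nu),\qquad
b_{\zeta_k}=\sigma_k(\varepsilon_{h_1}+\theta_k\varepsilon_{h_2}),
$$
with all coefficients nonzero. Let $\mathcal U^0_\lambda$ be the span of the $b_j$ with $j\in N_{\tau_\lambda}\setminus\{v\}$.

**Lemma 7.** If $G'$ has nonzero weights, (C1) holds in $\Sigma(\Pi)$. For $u=\sum_{r\in\mathcal R}u_r\varepsilon_r$, put $\omega_r=\beta_ru_r/\alpha_r$. Then each of the statements $u\in\mathcal U_{\tau_\lambda}$ and $u\in\mathcal U^0_\lambda$ is equivalent to equation (10) for $\lambda$.

Both lemmas are proven in the Appendix.

**Proposition 4.** The network $\Sigma(\Pi)$ is identifiable, in any of the three senses, if and only if $f\not\equiv0$.

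*Proof:* Let $G'$ have nonzero weights. The space $\mathcal U_v$ is spanned by the $\varepsilon_r$, $r\in\mathcal R$. By Lemma 7, (C1) holds and the intersection in (C2) is isomorphic to the solution space of $\mathcal L$. By Lemma 6, this space is zero exactly when $f(z)\ne0$.

The numbers $\theta_k$ are ratios of disjoint pairs of weights. Hence $f(z)\ne0$ for almost all $G'$ exactly when $f\not\equiv0$. Theorem 2 gives the result. $\blacksquare$

**Remark 6.** A variable $z_k$ may label many arcs, but it is represented by the single ratio $\theta_k/\theta_0$. The repetition arises because many nodes $\tau_\lambda$ read the same vector $b_{\zeta_k}$, and all of them constrain the same unknown $w_v$. Independent link weights thus produce the repeated parameters that [1] associates with SDIT.

### C. Hardness among Decoupled Identifiable Networks

Form a network $\Sigma^+(\Pi)$ by gluing $\Sigma(\Pi)$ to $\Sigma_8$. Identify $v$ with $v_1$, and identify the node $1\in\mathcal R_1$ with $s_1$. The edge $(s_1,v_1)$ is kept once. Then add

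- an edge from $s_2$ to every $\tau_\lambda$;
- an edge from every node of $\mathcal R\setminus\{s_1\}$ to each of $c_1,c_2,t_1,t_2$.

The excited nodes are those of the two parts. The network is acyclic, and only $v_1$ and $v_2$ are unmeasured.

**Proposition 5.** The network $\Sigma^+(\Pi)$ is decoupled identifiable for every $\Pi$. It is locally identifiable if and only if $f\not\equiv0$.

*Proof:* Let $G$ and $G'$ have nonzero weights, with $\det M\ne0$. At $v_1$ and $v_2$, condition (4) says that $w_{v_1}$ is supported on $\mathcal R\cup\{s_2\}$ and that $w_{v_2}$ is supported on $\{s_1,s_2\}$. Let $W$ be the $2\times2$ matrix of their coordinates at $s_1,s_2$. Define $\omega$ from the coordinates of $w_{v_1}$ in $\mathcal R$, as in Lemma 7. The only unknown shared by $W$ and $\omega$ is
$$
\omega_1=\beta_1W_{11}/\alpha_1 .
$$

Each $\mathcal U_{\tau_\lambda}$ contains $\varepsilon_{s_2}$, because $s_2$ is an in-neighbor. Modulo this vector, Lemma 7 applies without change. So (C1) holds at these nodes, and their conditions (4) are the equations $\mathcal L$.

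Similarly, the subspaces $\mathcal U_i$ of $c_1,c_2,t_1,t_2$ contain the vectors $\varepsilon_r$ for $r\in\mathcal R\setminus\{s_1\}$. Modulo their span, the rows $b_j$ of the nodes of $\Sigma_8$ are those of $\Sigma_8$ itself. So (C1) holds at these four nodes, and their conditions (4) are the conditions on $W$ in Lemma 5.

Every remaining node has only excited sources as in-neighbors, so (C1) holds there. The measured ones among them impose no condition on $w$.

For almost all $(G,G')$, inequality (9) holds and gives $W=0$. Then $\omega_1=0$, and Lemma 6 gives $\omega=0$. By Proposition 2, the network is decoupled identifiable.

For $G'=G$, the matrix $W$ ranges over the multiples of $M^{-1}D$. The $(1,1)$ entry of $M^{-1}D$ is $m_{22}d_1/\det M\ne0$. Thus $\omega_1$ can be chosen freely and determines $W$. By Lemma 6, $\mathcal W(G,G)=\{0\}$ exactly when $f(z)\ne0$. Propositions 1 and 2 finish the proof. $\blacksquare$

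*Proof of Theorem 4:* Every listed problem reduces to SDIT by Proposition 3, together with Theorem 2 for the global notion in (ii).

Conversely, Lemma 2 converts an SDIT instance into an ABP. Proposition 4 then proves hardness in (i) and (ii), and Proposition 5 proves it in (iv). For (iii), the node $v$ is replaced by a binary tree, as detailed in the Appendix. $\blacksquare$

**Corollary 1.** Consider any problem in Theorem 4. Suppose that its non-identifiable instances are characterized by certificates of polynomial size that can be checked in deterministic polynomial time. Then $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.

*Proof:* The reduction and the certificates recognize zero determinants in nondeterministic polynomial time. Lemma 3 applies. $\blacksquare$

**Remark 7.** Corollary 1 covers every deterministic polynomial-time test, and every criterion in which failure is witnessed by a cut or another efficiently checkable obstruction. Part (iv) shows that adding such a criterion to the decoupled test meets the same barrier.

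These results do not exclude a deterministic polynomial-time test, and SDIT is widely expected to have one. They show that finding a test for networks is the same problem as finding one for SDIT. For global identifiability of general networks, only the hardness direction is claimed.

## VII. An Illustrative Example

First consider $\Sigma_8$ with
$$
M=\begin{bmatrix}1&1\\1&2\end{bmatrix},\qquad X=Y=\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad D=Q=I .
$$
Its transfer matrix from $(r_v,r_s)$ to $(x_c,x_t)$ is
$$
\begin{bmatrix}1&1&3&2\\1&2&3&4\\3&3&7&7\\2&4&7&7\end{bmatrix}.
$$
Taking $\gamma=-1$ in (8) gives
$$
\tilde D=\tilde Q=-I,\qquad \tilde X=\tilde Y=\begin{bmatrix}5&-1\\-1&3\end{bmatrix},
$$
and direct multiplication returns the same transfer matrix. Now let $G'$ differ from $G$ only in $m'_{22}=3$. The two sides of (9) are $2$ and $3$, so $\mathcal K(G,G')=\{0\}$. The decoupled test therefore accepts a network whose weights cannot be recovered even locally.

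Next consider the ABP with arcs $(1,2),(2,5),(1,3),(3,4),(4,5)$, labelled $z_1,z_2,z_2,z_1,-1$ respectively. It computes $z_1z_2-z_2z_1=0$. The network $\Sigma(\Pi)$ has 33 nodes, 12 excitations and one unmeasured node, and it is not identifiable.

Changing the label of $(3,4)$ to $1$ gives the polynomial $z_1z_2-z_2$. In the network, this moves the tail of one edge from $\zeta_1$ to $\zeta_0$, and the result is globally identifiable.

In both networks, the nine spaces $\mathcal U_{\tau_\lambda}$ are distinct hyperplanes. By Lemma 1, the maximum number of disjoint paths from $\mathcal B$ to one set $N_{\tau_\lambda}$ is 11, and to a union of several it is 12. These path counts cannot distinguish the two networks.

## VIII. Conclusions

This paper has studied generic identifiability under partial excitation and measurement through a node based form of an LFT rank test. The global, local and decoupled notions coincide when one node is unmeasured, and also when no unmeasured node has two out-neighbors. They separate with two unmeasured nodes, which disproves the decoupling conjecture. Verifying local identifiability is equivalent to SDIT, already with one unmeasured node and also among decoupled identifiable networks. Topics for further study include the smallest counterexample to decoupling, and sensor allocation methods based on the tractable class of Theorem 1.

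## Appendix: Proofs of Some Technical Results

*Proof of Lemma 4:* The rows of $s_1$ and $s_2$ carry no information. By (7), the transfer matrix from $(r_v,r_s)$ to $(x_c,x_t)$ is
$$
\begin{bmatrix}M&MX+D\\ YM+Q&Y(MX+D)+QX\end{bmatrix}.
$$
The Schur complement of its block $M$ is $-QM^{-1}D$. The data are therefore equivalent to the four matrices
$$
M,\qquad MX+D,\qquad YM+Q,\qquad QM^{-1}D .
$$
All entries of $QM^{-1}D$ are nonzero. Hence $\tilde QM^{-1}\tilde D=QM^{-1}D$ holds exactly when $\tilde D=\gamma D$ and $\tilde Q=\gamma^{-1}Q$ for some $\gamma\ne0$. The second and third matrices then determine $\tilde X$ and $\tilde Y$ as in (8). $\blacksquare$

*Proof of Lemma 5:* The vectors $\varepsilon_{s_1},\varepsilon_{s_2},b_{v_1},b_{v_2}$ form a basis of $\mathbb F^{\mathcal B}$, and
$$
b_{c_k}=m'_{k1}b_{v_1}+m'_{k2}b_{v_2}+d'_k\varepsilon_{s_k}.
$$
The families $\{b_{v_1},b_{v_2},\varepsilon_{s_k}\}$ and $\{b_{c_1},b_{c_2},b_{v_l}\}$ are independent, since $d'_k\ne0$. This gives (C1).

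At $c_k$, condition (4) says that $m_{k1}w_{v_1}+m_{k2}w_{v_2}$ is a multiple of $\varepsilon_{s_k}$. The two conditions together say that $MW$ is diagonal.

At $t_l$, condition (4) says that $w_{v_l}=y_1b_{c_1}+y_2b_{c_2}+y_0b_{v_l}$ for some scalars. The coefficients of $\varepsilon_{s_k}$ force $y_k=W_{lk}/d'_k$. The coefficient of $b_{v_l}$ determines $y_0$. For $l'\ne l$, the coefficient of $b_{v_{l'}}$ requires $\sum_ky_km'_{kl'}=0$. The two conditions together say that $WD'^{-1}M'$ is diagonal.

By the first requirement, $W=M^{-1}\operatorname{diag}(\xi_1,\xi_2)D'$. The second then becomes
$$
m_{22}m'_{12}\,\xi_1=m_{12}m'_{22}\,\xi_2,\qquad m_{21}m'_{11}\,\xi_1=m_{11}m'_{21}\,\xi_2 .
$$
This system is nonsingular exactly when (9) holds. For $M'=M$, it reduces to $\xi_1=\xi_2$. $\blacksquare$

*Proof of Lemma 6:* Put $z_0=1$. The first group of equations gives $\omega_a=\theta_{\kappa(a)}\omega_p$ for $a=(p,q)\in\mathcal R_2$. After substitution and division by $\theta_0$, the second group becomes
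$$
\omega_q=\sum_{a=(p,q)\in\mathcal R_2}z_{\kappa(a)}\,\omega_p-\sum_{(p,q)\text{ labelled }-1}\omega_p\qquad(q\ge2).
$$
This is the recursion defining $f_q$, so its unique solution is $\omega_q=f_q(z)\omega_1$. The last equation is $\theta_0\omega_m=0$, which is equivalent to $f(z)\omega_1=0$. $\blacksquare$

*Proof of Lemma 7:* Condition (C1) is clear at nodes whose in-neighbors are all excited sources. Consider $\tau_\lambda$ with $\lambda=(S_1,S_2,k)$, and put $S=S_1\cup S_2$.

Among its in-neighbors, only $v$ has a row with a nonzero coordinate at $v$. Among the other rows, exactly one has a nonzero coordinate at a given $r\in\mathcal R$. That row is $b_{\rho_r}$ if $r\in S$, and $\varepsilon_r$ otherwise. The only remaining row is $b_{\zeta_k}\ne0$. These rows are therefore independent.

Now try to express $u$ in these rows. The coordinate at $v$ forces the coefficient of $b_v$ to vanish, so membership in $\mathcal U_{\tau_\lambda}$ and membership in $\mathcal U^0_\lambda$ are equivalent. The coordinates in $\mathcal R$ force the coefficient $u_r/\alpha_r$ for $b_{\rho_r}$, and the coefficient $u_r$ for $\varepsilon_r$ with $r\notin S$. Subtracting these terms from $u$ leaves
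$$
-\Big(\sum_{p\in S_1}\omega_p\Big)\varepsilon_{h_1}-\Big(\sum_{a\in S_2}\omega_a\Big)\varepsilon_{h_2}.
$$
This is a multiple of $b_{\zeta_k}$ exactly when (10) holds. $\blacksquare$

*Proof of hardness in Theorem 4(iii):* Attach to $v$ a binary out-tree with one leaf $\ell_\lambda$ for each $\lambda\in\mathcal L$. Replace the edge $(v,\tau_\lambda)$ by $(\ell_\lambda,\tau_\lambda)$. Make all tree nodes excited and unmeasured. Each unmeasured node now has at most two out-neighbors.

Let all weights be nonzero. Condition (C1) holds as in Lemma 7, with $\ell_\lambda$ in place of $v$. At a tree node $i$ with parent $j$, condition (4) reads
$$
w_i=G_{ij}w_j+\xi_ib_j
$$
for some scalar $\xi_i$.

Along the path $v=i_0,i_1,\dots,i_d=\ell_\lambda$, the vector $w_{i_d}$ is thus a nonzero multiple of $w_v$, plus nonzero multiples of $\xi_{i_1}b_{i_0},\dots,\xi_{i_d}b_{i_{d-1}}$. The condition at $\tau_\lambda$ is
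$$
w_{i_d}\in\operatorname{span}\{b_{i_d}\}+\mathcal U^0_\lambda .
$$

On the coordinates $i_0,\dots,i_d$, the rows $b_{i_0},\dots,b_{i_d}$ form a triangular matrix with unit diagonal. The vector $w_v$ and all vectors in $\mathcal U^0_\lambda$ vanish on these coordinates. The condition at $\tau_\lambda$ is therefore equivalent to $\xi_{i_1}=\dots=\xi_{i_d}=0$ together with $w_v\in\mathcal U^0_\lambda$.

Every tree edge lies on such a path, so $w$ is determined by $w_v$. By Lemma 7, $\mathcal W(G,G')$ is again isomorphic to the solution space of $\mathcal L$. By Lemma 6 and Propositions 1 and 2, the network is locally identifiable exactly when $f\not\equiv0$. $\blacksquare$
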